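# Optimal spatial entanglement from multiphoton Hong–Ou–Mandel interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-dimensional entanglement between two optical paths is a resource for quantum communication. We determine how much of it a passive interferometer can create from $N$ photon pairs with $d$ spectral modes per path. For every even $d$, the largest Schmidt number is of order $N^d/(\ln\ln N)^{d/2}$, and the largest Bell state that can be extracted with certainty has dimension of order $N^d/(\ln N)^{d/2}$. Both optima are reached by one type-II source with slightly unequal Schmidt weights and a balanced splitter. No Fock-state input reaches either of them in any interferometer. With four photons the scheme gives a Schmidt number of $41/5$, or a seven-dimensional Bell state. The same interferometer produces perfect fringes at one third of the pump wavelength, and perfect $2N$-photon fringes are impossible in it for $N\ge4$.

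## 1. Introduction

The amount of entanglement shared by two optical channels limits what can be teleported or encoded with them. A standard source of it is parametric down-conversion (PDC). If the signal and idler beams occupy $d$ modes each and are sent to different channels, $N$ pairs form a Bell state of dimension at most $\binom{N+d-1}{N}$, which is of order $N^{d-1}$ [1, 2].

Hong–Ou–Mandel (HOM) interference [3] can add to this, because it also entangles the photon numbers of the channels. The entanglement of Fock states behind a beam splitter has been studied in detail [4–6]. For arbitrary states of $2N$ photons in $d+d$ modes, Stanisic et al. [7] bounded the Schmidt rank by

$$2\binom{N+d-1}{d}+\binom{N+d-1}{d-1}\sim\frac{2N^d}{d!}.\tag{1}$$

This bound only counts dimensions. To our knowledge, it has not been determined how closely pair sources or Fock states can approach it.

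Ferreri et al. [8] considered a four-photon HOM interferometer fed by a spectrally multimode type-II source. They maximized a spatial Schmidt number, obtaining the value 2, and described four-dimensional Bell states and fringes of period $\lambda_p/2$, where $\lambda_p$ is the pump wavelength. Their Schmidt number belongs to a $2\times2$ matrix in which the frequencies are integrated out, so it cannot exceed 2.

In this paper we keep their interferometer, retain the full state of each channel, and optimize over the source. We find the optimal growth with $N$ of the Schmidt number and of the Bell-state dimension, and prove that it exceeds that of all Fock inputs. We then shorten the period of the perfect fringes to $\lambda_p/3$. The work is analytical, and the longer proofs are given in the appendices.

## 2. Theoretical model

Each of the two channels carries $d$ spectral modes. The optics is lossless and, as in [8], the state is conditioned on the total photon number $2N$. We call

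$$|\psi_N\rangle\propto Q^N|0\rangle\tag{2}$$

a *pair state* if $Q$ is a nonzero quadratic form in the $2d$ creation operators. This class contains the $2N$-photon component of every pure squeezed vacuum on these modes. It therefore covers every joint spectral amplitude (JSA) and every passive interferometer. A *Fock-input state* is a product of Fock states with $2N$ photons in total, transformed by any $2d$-mode interferometer.

Let $p_i$ be the eigenvalues of the reduced density matrix $\rho$ of channel 1. We use two measures of entanglement,

$$K=\frac1{\sum_ip_i^2},\qquad D=\Big\lfloor\frac1{\max_ip_i}\Big\rfloor .\tag{3}$$

The first is the Schmidt number. The second is the dimension of the largest Bell state that can be obtained with certainty by local operations and classical communication. This follows from Nielsen's theorem [9], by which such a conversion is possible exactly when the initial Schmidt weights are majorized by the final ones.

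For even $d=2r$, take orthonormal spectral functions $u_1,\dots,u_r,v_1,\dots,v_r$ and the type-II JSA

$$F(\omega_s,\omega_i)\propto\sum_{k=1}^r\Big[e^{\eta/2}u_k(\omega_s)v_k(\omega_i)+i\,e^{-\eta/2}v_k(\omega_s)u_k(\omega_i)\Big].\tag{4}$$

For $d=2$ this is a pair of frequency lobes with relative phase $\pi/2$ and adjustable weights. Frequency-bin sources of this general kind have been demonstrated [10, 11].

We set the conversion angle of [8] to $\phi_1=\pi/4$. Up to phases that do not affect entanglement, a signal photon then goes to $(a^\dagger+b^\dagger)/\sqrt2$ and an idler photon to $(a^\dagger-b^\dagger)/\sqrt2$, where $a$ and $b$ denote channels 1 and 2. With unprimed operators for $u_k$ and primed operators for $v_k$,

$$Q=\sum_{k=1}^r\begin{pmatrix}a_k^\dagger&b_k^\dagger\end{pmatrix}A\begin{pmatrix}a_k'^\dagger\\ b_k'^\dagger\end{pmatrix},\qquad 
A=\frac12\begin{pmatrix}\mu_1+\mu_2&\mu_2-\mu_1\\ \mu_1-\mu_2&-\mu_1-\mu_2\end{pmatrix},\tag{5}$$

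where $\mu_1=e^{\eta/2}$ and $\mu_2=ie^{-\eta/2}$. In particular,

$$|\det A|=1,\qquad |A_{jk}|^2=g:=\tfrac12\cosh\eta .\tag{6}$$

The path delay acts on channel 2 alone and changes neither $K$ nor $D$.

Below, $d$ is fixed and $N$ is sufficiently large in all asymptotic statements. The letters $c$ and $C$ denote positive constants that depend only on $d$.

## 3. Spatial entanglement

We begin with four photons and $d=2$. The Fock states of channel 1 form a Schmidt basis of $Q^2|0\rangle/2$. Expanding the square gives the weight $g^2$ four times, the weight $2g^2$ four times, and the weight $|A_{11}A_{22}+A_{12}A_{21}|^2=\sinh^2\eta$ once. With $t=\tanh^2\eta$,

$$(p_i)=\frac{(1,1,1,1,2,2,2,2,4t)}{12+4t},\qquad K=\frac{4(3+t)^2}{5+4t^2}.\tag{7}$$

The maximum is $K=41/5$ at $t=5/12$, while Eq. (1) allows at most 9.

For comparison, we evaluate the same measure for the single-Schmidt-mode source of [8] at $\phi_1=\pi/4$. Identical signal and idler spectra give the weights $(3,2,3)/8$ and $K=32/11$. Orthogonal spectra correspond to $t=1$ and give $K=64/9$.

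For many pairs the optimum follows an iterated-logarithm law.

**Theorem 1.**

(a) For every $d$, every pair state satisfies
$$K\le C\,\frac{N^d}{(\ln\ln N)^{d/2}}.$$

(b) For even $d$, the source (4) with $\eta=(\ln\ln N)/N$ satisfies
$$K\ge c\,\frac{N^d}{(\ln\ln N)^{d/2}}.$$

(c) For every $d$, every Fock-input state satisfies $K\le CN^d/\ln N$.

Part (b) is proved in Appendix A, and parts (a) and (c) in Appendix B.

Interference thus raises the Schmidt number of a PDC source by almost a factor $N$. The engineered source also exceeds the best Fock input by a factor that grows without bound. Neither class attains a fixed fraction of the bound (1).

The mechanism is geometric. In phase space these states lie near a $2d$-dimensional surface, whose projection onto one channel has folds. At a fold the second moment of the intensity diverges logarithmically, as is known from catastrophe optics [12]. This costs a factor $\ln N$. An asymmetry $\eta=\kappa/N$ suppresses the contribution of the folds exponentially in $\kappa$, but narrows the state by a factor $\kappa^{d/2}$. The two effects balance when $\kappa$ is of order $\ln\ln N$.

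## 4. Bell states generation

At $t=1/2$ the largest weight in Eq. (7) is $1/7$. Four photons then yield a seven-dimensional Bell state with certainty. The two single-Schmidt-mode states above give $D=2$ and $D=4$, and a two-mode source without interference gives at most $D=3$.

For many pairs, the advantage over Fock inputs is a power of $N$.

**Theorem 2.**

(a) For every $d$, every pair state satisfies
$$D\le C\,\frac{N^d}{(\ln N)^{d/2}}.$$

(b) For even $d$, the source (4) with $\eta=(\ln N)/N$ satisfies
$$D\ge c\,\frac{N^d}{(\ln N)^{d/2}}.$$

(c) For every $d$, every Fock-input state satisfies $D\le CN^{d-1/4}$.

The proofs are again in Appendices A and B. With two spectral modes, for example, the Bell-state dimension rises from $N+1$ [1, 2] to order $N^2/\ln N$, whereas Fock inputs are limited to $O(N^{7/4})$.

The conversion assumes general local operations with a shared phase reference. We do not claim that linear optics suffices for this last step.

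## 5. Manipulation of fast oscillations

We now close the interferometer with a beam splitter of angle $\theta$. In the narrowband approximation of [8], a delay $\Delta l$ gives each photon in channel 2 the phase $\varphi=\pi\Delta l/\lambda_p$. The detectors count photons without resolving their spectra.

We call a fringe *perfect* if it is a positive multiple of $\sin^2(N\varphi+\varphi_0)$. Such a fringe has unit visibility and period $\lambda_p/N$. Two-port schemes of this kind are known for three photons [13] and four photons [8, 14]. Six-photon experiments with balanced splitters show fringes with several harmonics [15, 16]. The following result extends the asymmetric-splitter idea of [13, 14] to six photons and shows where it ends.

**Theorem 3.**

(a) For three pairs in a single common spectral mode, $\phi_1=\pi/4$ and $\tan2\theta=2$, the probability of three photons in each output is
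$$P_{33}=\tfrac15\cos^2(3\pi\Delta l/\lambda_p).\tag{8}$$

(b) For $N\ge4$, no pair state, angle $\theta$ and nonnegative weighting of the counting outcomes gives a perfect fringe. This holds for every $d$.

To prove (a), put $w=e^{i\varphi}$. The state before the beam splitter is $(a^{\dagger2}-w^2b^{\dagger2})^3|0\rangle/48$. For $\tan2\theta=2$, the outcome $(3,3)$ projects onto

$$\frac{1}{6\cdot5^{3/2}}\,(a^{\dagger2}+a^\dagger b^\dagger-b^{\dagger2})^3|0\rangle .$$

The first state has only even powers of $b^\dagger$. In the second, the coefficients of $a^{\dagger4}b^{\dagger2}$ and $a^{\dagger2}b^{\dagger4}$ vanish. Only $|6,0\rangle$ and $|0,6\rangle$ contribute, so the overlap is $6!\,(1+w^6)/(288\cdot5^{3/2})$. Its squared modulus is Eq. (8). Part (b) is proved in Appendix C.

The peak probability $1/5$ is about ten times that of the six-port NOON projection [17] on the same state, which is $\frac54\,6!/6^6=25/1296$.

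## 6. Conclusion

We have determined, up to constant factors, the largest spatial Schmidt number and the largest Bell-state dimension available from $N$ photon pairs with an even number of modes per channel. A single spectrally engineered type-II source attains each optimum in the interferometer of [8], and outperforms every Fock input for large $N$. The same device gives perfect fringes with three pairs, but with no larger number. For odd $d$ we have proved only the upper bounds. The optimal constants and the effect of loss remain open.

## Appendix A. Schmidt weights of the engineered state

Let $\eta=\kappa/N$ with $1\le\kappa\le\ln N$, and put $n=N+r-1$. We first estimate the weights for two spectral modes and $n$ pairs. We then reduce the case of $2r$ modes and $N$ pairs to that one.

### A.1. Two spectral modes

For $r=1$, let $S_{kl}$ be the amplitude in $Q^n|0\rangle/n!$ of the Fock state with occupations $k,\,n-k,\,l,\,n-l$ in $a,\,b,\,a',\,b'$. The matrix $S$ is the symmetric power $\mathrm{Sym}^nA$. The label $(k,l)$ specifies orthonormal states in both channels, so $s(k,l)=|S_{kl}|^2$ are the unnormalized Schmidt weights.

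For a $2\times2$ matrix $G$ of unit determinant, $\mathrm{Tr}\,\mathrm{Sym}^nG=U_n(\frac12\mathrm{Tr}\,G)$, where $U_n$ is the Chebyshev polynomial of the second kind. Apply this to $G=E_\alpha AE_\beta A^\dagger$ with $E_\alpha=\mathrm{diag}(e^{i\alpha/2},e^{-i\alpha/2})$. Eq. (6) gives

$$\sum_{k,l}s(k,l)\,e^{i\alpha(k-n/2)+i\beta(l-n/2)}=U_n(x),\qquad x=\cosh\eta\,\cos\frac\alpha2\cos\frac\beta2 .\tag{A1}$$

We invert this Fourier series on $[-\pi,\pi]^2$. With $\varrho^2=\alpha^2+\beta^2$ we have $0\le x\le e^{-\varrho^2/8}\cosh\eta$.

*Inner region, $\varrho\le4\eta$.* Suppose first that $x=\cosh\xi$ with $\xi\ge\eta/2$. Then

$$\varrho^2/8\le\ln\cosh\eta-\ln\cosh\xi\le\eta(\eta-\xi),$$

and therefore

$$U_n(x)=\frac{\sinh(n+1)\xi}{\sinh\xi}\le\frac{e^{(n+1)\eta}}{\eta}\,e^{-(n+1)\varrho^2/(8\eta)} .$$

The integral of the right side is at most $Ce^\kappa/N$. In the rest of the region, $|U_n|\le(n+1)e^{n\eta/2}$ on an area of at most $16\pi\eta^2$. This contributes at most $C\kappa^2e^{\kappa/2}/N\le Ce^\kappa/N$.

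*Outer region, $\varrho>4\eta$.* Here $x\le e^{-3\varrho^2/32}$, so $|U_n|\le(1-x^2)^{-1/2}\le C/\varrho$. Over this region, the integral of $|U_n|$ is at most $C$ and that of $U_n^2$ is at most $C\ln N$.

Let $\tau(k,l)$ be the modulus of the outer contribution to $s(k,l)$. The two estimates and Bessel's inequality give

$$s\le B+\tau,\qquad B=\frac{Ce^\kappa}{N},\qquad\tau\le C,\qquad\sum_{k,l}\tau^2\le C\ln N .\tag{A2}$$

### A.2. Reduction of the general case

We use the standard $su(1,1)$ ladder decomposition [18]. In channel 1 put $R=\sum_ka_k^\dagger a_k'^\dagger$. Then $[R^\dagger,R]=\hat n+r$, where $\hat n$ is the photon number of the channel.

Choose a real orthonormal basis of vectors $h$ in $\ker R^\dagger$, each with a definite number $p$ of unprimed photons and $q$ of primed photons. Put $\ell=p+q$. The normalized vectors $|h,j\rangle\propto R^jh$ form an orthonormal basis, with

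$$R|h,j\rangle=\sqrt{(j+1)(j+\ell+r)}\,|h,j+1\rangle .\tag{A3}$$

The number of vectors $h$ with a given $\ell\le N$ is

$$\binom{\ell+d-1}{d-1}-\binom{\ell+d-3}{d-1}\le CN^{d-2},$$

where the second term is absent for $\ell<2$.

Identify channel 2 with channel 1 through $b_k'\leftrightarrow a_k$ and $b_k\leftrightarrow a'_k$. The off-diagonal terms of $Q$ create equal Fock states in the two channels. Since the basis $|h,j\rangle$ is real,

$$e^Q|0\rangle=\big(e^{A_{11}R}\otimes e^{A_{22}R}\big)\sum_{h,j}A_{12}^{p+j}A_{21}^{q+j}\,|h,j\rangle|h,j\rangle .$$

By Eq. (A3), the amplitude of $|h,j\rangle|h,j'\rangle$ has the form $A_{12}^pA_{21}^q\,M_{\ell+r}(j,j')$. The function $M$ depends on $h$ and $r$ only through $\ell+r$.

In the $N$-pair component, $\ell+j+j'=N$, so $(h,j)$ determines $j'$. The expansion is therefore a Schmidt decomposition, with weights $g^\ell|M_{\ell+r}(j,j')|^2$.

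Now compare with the same formula for $r=1$, with $n$ pairs and $h\propto a^{\dagger\,\ell+r-1}|0\rangle$. It shows that

$$g^\ell|M_{\ell+r}(j,j')|^2=g^{1-r}\,s(\ell+r-1+j,\;j).\tag{A4}$$

Since $g\ge1/2$, each weight is at most $2^{r-1}$ times a weight from Section A.1. Each label $(k,l)$ is used at most $CN^{d-2}$ times.

### A.3. Proof of Theorems 1(b) and 2(b)

The squared norm $Z$ of $Q^N|0\rangle/N!$ can be computed before the splitter, where the source consists of $2r$ independent two-mode squeezers:

$$Z=\sum_{j=0}^N\binom{N-j+r-1}{r-1}\binom{j+r-1}{r-1}e^{\eta(N-2j)}\ \ge\ c\,N^{d-1}\kappa^{-d/2}e^\kappa .\tag{A5}$$

The inequality follows by keeping the terms with $j\le N/(2\kappa)$.

Eqs. (A2), (A4) and (A5) give

$$\max_ip_i\le\frac{C(B+1)}Z\le C\,\frac{\kappa^{d/2}}{N^d}\,\big(1+Ne^{-\kappa}\big).$$

The choice $\kappa=\ln N$ proves Theorem 2(b).

Next, $s\le B+\tau$ implies $s^2\le Bs+\frac12(s^2+\tau^2)$, that is, $s^2\le2Bs+\tau^2$. Summing with multiplicities,

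$$\sum_ip_i^2\le C\,\frac{BZ+N^{d-2}\ln N}{Z^2}\le C\,\frac{\kappa^{d/2}}{N^d}\,\big(1+\kappa^{d/2}e^{-2\kappa}\ln N\big).$$

The choice $\kappa=\ln\ln N$ proves Theorem 1(b). ∎

## Appendix B. Upper bounds on the entanglement

### B.1. Husimi density and folds

Put $m=2d$. Draw $z\in\mathbb C^m$ from the Husimi density $\pi^{-m}|\langle z|\psi\rangle|^2$, and let $P$ be the projection onto the modes of channel 1. Then $Pz$ has the density $\pi^{-d}\langle\alpha|\rho|\alpha\rangle$.

Let $f$ be the density of $v=Pz/\sqrt{2N}$ on $\mathbb C^d=\mathbb R^m$. From $\langle\alpha|\rho|\alpha\rangle\le\max_ip_i$ and $\langle\alpha|\rho|\alpha\rangle^2\le\langle\alpha|\rho^2|\alpha\rangle$ we obtain

$$D\le\frac{CN^d}{\|f\|_\infty},\qquad K\le\frac{CN^d}{\|f\|_2^2}.\tag{B1}$$

It remains to bound the two norms from below.

**Lemma 1.** Let $\mathcal M$ be the $m$-torus or $S^1\times S^{m-1}$, and let $\Phi:\mathcal M\to\mathbb R^m$ have first and second derivatives bounded by $C$. Let $X$ be a random point of $\mathcal M$, and let $\Omega\subset\mathcal M$. Assume the following.

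1. For every measurable $\Omega'\subset\Omega$, the probability that $X\in\Omega'$ and $|v-\Phi(X)|\le CN^{-1/2}$ is at least $W\,\mathrm{vol}(\Omega')$.
2. For some $\gamma\in[N^{-1/8},1]$ and every $\varepsilon\in[N^{-1/4},N^{-1/8}]$, the set $\Omega$ contains $\lceil\gamma\varepsilon^{1-m}\rceil$ disjoint balls of radius $\varepsilon$ centred at critical points of $\Phi$.

Then

$$\|f\|_\infty\ge cWN^{1/4},\qquad\|f\|_2^2\ge cW^2\gamma\ln N .\tag{B2}$$

*Proof.* At a critical point the derivative has rank at most $m-1$. Each ball is therefore mapped to within $C\varepsilon^2$ of an $(m-1)$-dimensional disc of radius $C\varepsilon$. Since $N^{-1/2}\le\varepsilon^2$, the corresponding values of $v$ lie in a set of volume at most $C\varepsilon^{m+1}$.

The union of these sets has volume at most $V=C\gamma\varepsilon^2$ and probability at least $cW\gamma\varepsilon$. Taking $\varepsilon=N^{-1/4}$ gives the first bound.

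Let $f^*$ be the decreasing rearrangement of $f$, and put $H(V)=\int_0^Vf^*$. We have shown that $H(V)^2\ge cW^2\gamma V$ on an interval whose endpoints have the ratio $N^{1/4}$. Hardy's inequality [19],

$$\int_0^\infty\big(H(V)/V\big)^2\,dV\le4\|f\|_2^2,$$

gives the second bound. ∎

### B.2. Fock inputs

Use the input modes $e_k$, with occupations $n_k$, as coordinates. The phases $\vartheta_k$ of the $z_k$ are independent, uniform and independent of the moduli. Each $|z_k|^2$ has a gamma distribution of shape $n_k+1$, so $\mathbb E(|z_k|-\sqrt{n_k})^2\le3$.

Thus the first assumption of Lemma 1 holds on the whole torus, with $W=c$ and

$$\Phi(\vartheta)=\sum_k\sqrt{\frac{n_k}{2N}}\;e^{i\vartheta_k}Pe_k .$$

The Jacobian determinant changes sign under $\vartheta_1\to\vartheta_1+\pi$. Hence there is a critical point for every choice of $\vartheta_2,\dots,\vartheta_m$. Placing these phases on a grid of spacing $3\varepsilon$ gives the second assumption with $\gamma=c$.

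Eqs. (B1) and (B2) now prove Theorems 1(c) and 2(c). ∎

### B.3. Pair states

By the Takagi factorization, we may choose orthonormal modes in which $Q$ corresponds to the polynomial

$$q(z)=\sum_{k=1}^m\lambda_kz_k^2,\qquad1=\lambda_1\ge\dots\ge\lambda_m\ge0 .$$

Put $\sigma_k=N(1-\lambda_k)$.

The Husimi density is proportional to $|q(z)|^{2N}e^{-|z|^2}$. The radius $|z|$ is therefore independent of $u=z/|z|$, and $|z|^2$ has a gamma distribution of shape $2N+m$. With probability at least $1/2$,

$$|z|/\sqrt{2N}=1+O(N^{-1/2}).\tag{B3}$$

On the unit sphere, $u$ has the density $|q(u)|^{2N}/I_N$, where $I_N$ is the spherical average of $|q|^{2N}$.

**Lemma 2.** With probability at least $1/2$, $\ 1-|q(u)|\le C/N$. Moreover, $I_N$ is largest when all $\lambda_k=1$.

*Proof.* Put $\beta_j=\binom{2j}{j}4^{-j}$, which is of order $(j+1)^{-1/2}$. Computing $\|Q^N|0\rangle\|^2$ in the Fock basis and by Gaussian integration gives

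$$I_N=\frac{(m-1)!\,Z_N}{\beta_N\,(2N+1)\cdots(2N+m-1)},\qquad Z_N=\sum_{j_1+\dots+j_m=N}\ \prod_k\beta_{j_k}\lambda_k^{2j_k}.$$

This proves the second statement.

Let $N'=\lfloor N/2\rfloor$. In a term of $Z_{N'}$, exchange $j_1$ with the largest $j_k$. This does not decrease the term, and the map is at most $m$-to-one. So the terms with $j_1\ge N'/m$ sum to at least $Z_{N'}/m$.

Adding $N-N'$ to $j_1$ maps these terms injectively to terms of $Z_N$, and multiplies each by at least $c$. Thus $Z_N\ge cZ_{N'}$ and $I_{N'}\le CI_N$. Since $|q(u)|\le1$,

$$\mathbb E\,|q(u)|^{-N}\le I_{N'}/I_N\le C .$$

Markov's inequality gives the first statement. ∎

Let $L=\ln\ln N$ for Theorem 1(a), and $L=\ln N$ for Theorem 2(a). By Eq. (B1), it suffices to show that $\|f\|_2^2\ge cL^{d/2}$ in the first case and $\|f\|_\infty\ge cL^{d/2}$ in the second. We distinguish two possibilities.

**Narrow states: $\sigma_{d+1}\ge L/64$ or $\sigma_m\ge L^d$.**

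Write $u=e^{i\vartheta}(x+iy)$ with real vectors $x,y$ and $e^{-2i\vartheta}q(u)\ge0$. Then

$$1-|q(u)|=\sum_k(1-\lambda_k)x_k^2+\sum_k(1+\lambda_k)y_k^2 .\tag{B4}$$

Suppose that $\sigma_{j+1}\ge\delta^{-2}$ for some $\delta\in[N^{-1/2},1]$. By Lemma 2 and Eqs. (B3) and (B4), with probability at least $1/4$ the point $z/\sqrt{2N}$ lies within $C\delta$ of the $j$-dimensional manifold

$$\{e^{i\vartheta}\omega:\ \omega\in\mathbb R^j,\ |\omega|=1\}.$$

This neighbourhood is covered by $C\delta^{-j}$ balls of radius $\delta$. Its image under $P$ therefore has volume at most $C\delta^{m-j}$. Consequently both $\|f\|_\infty$ and $\|f\|_2^2$ are at least $c\,\delta^{j-m}$.

The choices $(j,\delta)=(d,\,8L^{-1/2})$ and $(m-1,\,L^{-d/2})$ both give $cL^{d/2}$.

**Broad states: $\sigma_{d+1}<L/64$ and $\sigma_m<L^d$.**

We apply Lemma 1 on $S^1\times S^{m-1}$ with $\Phi(\vartheta,\omega)=e^{i\vartheta}P\omega$.

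*Step 1: the probability density.* Put $q_0(u)=\sum_ku_k^2$. Now write $u=e^{i\vartheta}(x+iy)$ with $e^{-2i\vartheta}q_0(u)\ge0$, choosing at random between the two values of $\vartheta$. Then $|q_0|=1-2|y|^2$. Set $\omega=x/|x|$ and $X=(\vartheta,\omega)$.

If all $\lambda_k=1$, the law of $u$ is invariant under $U(1)\times O(m)$. In that case $X$ is uniform and independent of $|y|$, and Lemma 2 gives $|y|^2\le C/N$ with probability at least $1/2$.

For general $\lambda_k$, put $\Sigma(\omega)=\sum_k\sigma_k\omega_k^2$. Where $|y|^2\le C/N$,

$$|q(u)|\ge|q_0(u)|-\sum_k(1-\lambda_k)|u_k|^2\ge1-\frac{C+\Sigma(\omega)}N .$$

If also $\Sigma\le N/4$, it follows that $|q|^{2N}\ge c\,e^{-4\Sigma}|q_0|^{2N}$. By Lemma 2, the normalization $I_N$ is no larger than for $q_0$. Together with Eq. (B3), this verifies the first assumption of Lemma 1, with $W=c\,e^{-4\sup_\Omega\Sigma}$.

*Step 2: the critical set.* Regard $P$ as a real-linear map from $\mathbb R^m$ to $\mathbb C^d$. Changing it by less than $N^{-1/2}$, which Lemma 1 allows, we may assume that it is invertible. Then $(\vartheta,\omega)$ is critical exactly when $iP\omega\in P(\omega^\perp)$, that is, when

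$$\omega\cdot P^{-1}(iP\omega)=0 .\tag{B5}$$

Consider the positive real quadratic form $|P^{-1}\alpha|^2$ on $\mathbb C^d$. Normalize its Hermitian part and apply the Takagi factorization to the remainder. In a suitable complex basis the form becomes

$$\sum_k\big[(1+t_k)(\mathrm{Re}\,\alpha_k)^2+(1-t_k)(\mathrm{Im}\,\alpha_k)^2\big],\qquad0\le t_k<1 .$$

Thus $\xi_k=\sqrt{1+t_k}\,\mathrm{Re}\,\alpha_k$ and $\zeta_k=\sqrt{1-t_k}\,\mathrm{Im}\,\alpha_k$ are orthonormal coordinates for $\omega=P^{-1}\alpha$. In these coordinates Eq. (B5) reads

$$\sum_{k=1}^d\nu_k\,\xi_k\zeta_k=0,\qquad\nu_k=\frac{t_k}{\sqrt{1-t_k^2}} .\tag{B6}$$

We label the coordinates so that $\nu_1$ is the largest.

*Step 3: critical points of high weight.* The $d$-dimensional subspace $\zeta=0$ meets the span of the first $d+1$ Takagi directions in a unit vector $\omega_*=(\xi_*,0)$. For this vector, $\Sigma(\omega_*)\le L/64$.

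Put $\delta=L^{-d}$, and let $\Omega$ be the set of $(\vartheta,\omega)$ with $|\omega-\omega_*|\le C\delta$. On $\Omega$,

$$\Sigma(\omega)\le2\Sigma(\omega_*)+2\sigma_m|\omega-\omega_*|^2\le L/32+C .$$

Hence we may take $W=c\,e^{-L/8}$.

Within distance $\delta$ of $\xi_*$, the unit sphere of $\mathbb R^d$ contains a cap of radius $c\delta$ on which $|\xi_1|\ge c\delta$. Take $\xi$ in this cap, take $|\zeta_k|\le\delta^2$ for $k\ge2$, and set

$$\zeta_1=-\sum_{k\ge2}\frac{\nu_k}{\nu_1}\,\frac{\xi_k\zeta_k}{\xi_1}=O(\delta).$$

If $\nu_1=0$, set $\zeta_1=0$. After normalization, $(\xi,\zeta)$ solves Eq. (B6) and gives a critical point in $\Omega$ for every $\vartheta$.

The $m-1$ parameters $(\vartheta,\xi,\zeta_2,\dots,\zeta_d)$ range over a region of volume at least $c\,\delta^{d-1}\delta^{2(d-1)}$. They are Lipschitz functions of the resulting point, so separated parameters give separated points. Since $N^{-1/8}\ll\delta^2$, a grid of spacing $C\varepsilon$ verifies the second assumption of Lemma 1 with $\gamma=c\,\delta^{3d-3}$.

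*Step 4: conclusion.* For $L=\ln\ln N$, Eq. (B2) gives

$$\|f\|_2^2\ge c\,(\ln N)^{3/4}L^{-3d(d-1)}.$$

For $L=\ln N$, it gives $\|f\|_\infty\ge cN^{1/8}$. Both bounds exceed $L^{d/2}$ for large $N$. This completes the proof of Theorems 1(a) and 2(a). ∎

## Appendix C. Absence of perfect fringes for four or more pairs

We treat the creation operators as commuting variables. Let $a,b$ be the vectors of spectral modes in the two channels, and $x,y$ those in the two outputs. Put $X(a)=Q(a,0)$, $Y(b)=Q(0,b)$ and

$$Q_w(x,y)=Q\big(x\cos\theta+y\sin\theta,\ w(-x\sin\theta+y\cos\theta)\big).$$

We may assume $\sin\theta\cos\theta\ne0$, since otherwise there is no fringe.

Let $\Psi_j(w)$ be the part of $Q_w^N$ of degree $j$ in $y$. The probability of $j$ photons in the second output is proportional to $\|\Psi_j(w)\|^2$. Suppose that a perfect fringe exists for some $N\ge4$.

**Step 1: one amplitude is a binomial.** Every outcome of positive weight must vanish at the $2N$ zeros of the fringe. Since $\Psi_j$ has degree at most $2N$ in $w$, some $j$ satisfies

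$$\Psi_j(w)=(w^{2N}-w_0)\Psi,\qquad w_0\ne0,\quad\Psi\ne0 .\tag{C1}$$

The constant and leading coefficients of $\Psi_j$ are the degree-$j$ parts of $X(x\cos\theta+y\sin\theta)^N$ and $Y(-x\sin\theta+y\cos\theta)^N$. At $y=x$ these become nonzero multiples of $X^N$ and $Y^N$. Hence $X$ and $Y$ are nonzero and proportional.

**Step 2: only one spectral mode is occupied.** Split $Q_w=Q_{xx}+Q_{xy}+Q_{yy}$ by degree in $y$. Each part is nonzero at $w=0$ and has degree at most two in $w$, so it vanishes for at most two values of $w$. Since $2N>6$, there is a zero of $\Psi_j$ at which all three parts are nonzero.

By the multinomial theorem, $\Psi_j$ is a monomial in the three parts times a homogeneous polynomial in $Q_{xy}^2$ and $Q_{xx}Q_{yy}$. The latter splits into factors $Q_{xy}^2-\nu Q_{xx}Q_{yy}$ with $\nu\ne0$. At the chosen zero, one of these factors must vanish identically. Unique factorization then gives linear forms $l,l'$ with

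$$Q_w=\alpha\,l(x)^2+\beta\,l(x)\,l'(y)+\gamma\,l'(y)^2,\qquad\alpha\beta\gamma\ne0 .$$

Undoing the beam splitter,

$$\begin{aligned}X&=\alpha\cos^2\theta\;l^2+\beta\sin\theta\cos\theta\;ll'+\gamma\sin^2\theta\;l'^2,\\ w^2Y&=\alpha\sin^2\theta\;l^2-\beta\sin\theta\cos\theta\;ll'+\gamma\cos^2\theta\;l'^2 .\end{aligned}$$

If $l$ and $l'$ were independent, the constant $w^2Y/X$ would equal both $\tan^2\theta$ and $-1$. Hence $l'\propto l$, and $Q$ involves a single spectral mode.

**Step 3: the single-mode case.** Now $a$ and $b$ are scalars. The coefficient of $w^k$ in $\Psi_j$ is a nonzero multiple of $F_kG_k$, where

$$\sum_kF_kz^k=Q(1,z)^N,\qquad\sum_kG_kz^k=(\cos\theta-z\sin\theta)^{2N-j}(\sin\theta+z\cos\theta)^j .$$

Both polynomials have degree exactly $2N$ and a nonzero constant term. Each satisfies an equation of the form

$$(c_0+c_1z+c_2z^2)\,h'=(c_3+2Nc_2z)\,h,\qquad c_0c_2\ne0 .$$

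Its coefficients therefore obey

$$c_0(k+1)h_{k+1}+(c_1k-c_3)h_k+c_2(k-1-2N)h_{k-1}=0 .\tag{C2}$$

In particular, no two consecutive coefficients among $h_0,\dots,h_{2N}$ vanish.

Eq. (C1) requires $F_kG_k=0$ for all $0<k<2N$, so the zeros of the two sequences must alternate. One of the sequences then has

$$h_2=h_4=\dots=h_{2N-2}=0,\qquad h_1h_3h_5\ne0 .$$

Since $N\ge4$, we have $h_2=h_4=h_6=0$. Eq. (C2) at $k=3$ and $k=5$ gives $3c_1=c_3=5c_1$, so $c_3=0$. At $k=0$ it then gives $h_1=0$, a contradiction. This proves Theorem 3(b). ∎
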